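\documentclass[10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\X}{\mathbf X}
\newcommand{\Kos}{\mathcal K_\bullet}
\newcommand{\WW}{\mathcal W}
\newcommand{\VV}{\mathcal V}
\newcommand{\dto}{\dashrightarrow}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\pp}{pp}
\DeclareMathOperator{\Ch}{Ch}

\title{The Macaulay resultant and the implicit equation of\\
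$\phi:\PP^n\dto(\PP^1)^{n+1}$ with arbitrary base locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\phi:\PP^n\dto(\PP^1)^{n+1}$ be a generically finite rational map over any field, with implicit equation $H$. Botbol showed that the determinant of a graded strand of a Koszul complex equals $H^{\deg(\phi)}$ when the base locus is small enough. We remove all hypotheses on the base locus, by passing to the first nonzero coefficient of the Taylor expansion of this determinant. We factor that coefficient completely: it is $H^{\deg(\phi)}$ times the implicit equations attached to finitely many valuations centred on the base locus, with explicit exponents.

Each extra factor misses a pair of variables. As a consequence, $H^{\deg(\phi)}$ is recovered exactly, for every $\phi$ and in the original degree, by dividing out greatest common divisors of coefficients. Extra factors are absent precisely under Botbol's hypothesis. We also obtain a formula for every sparse discriminant.
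\end{abstract}

\section{Introduction}

This paper concerns the implicit equation of a generically finite rational map $\phi:\PP^n\dto(\PP^1)^{n+1}$, $n\geq1$, over an arbitrary field $k$. Such a map is given by pairs $(f_j,g_j)\neq(0,0)$ of forms of degree $d_j\geq1$ in $A=k[t_0,\dots,t_n]$, for $j=0,\dots,n$. Common factors are allowed. The closed image has an irreducible equation $H\in k[\X]=k[x_0,y_0,\dots,x_n,y_n]$, and the forms $L_j=f_jy_j-g_jx_j$ vanish on the graph. For $\alpha\subset\{0,\dots,n\}$, let $I^\alpha$ be the ideal generated by the $f_j,g_j$ with $j\in\alpha$.

The main theorem of N.~Botbol in \cite[\S4.1]{Bot} assumes that the Koszul complex $\Kos(L)$ of $L_0,\dots,L_n$ is acyclic and that $\codim_A I^\alpha>|\alpha|$ for all nonempty proper subsets $\alpha$. It concludes that
\begin{equation}\label{eq:botbol}
\det(\Kos(L)_\nu)=\Res(L_0,\dots,L_n)=H^{\deg(\phi)}\qquad\text{for }\nu>\eta:=\textstyle\sum_j(d_j-1).
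\end{equation}
Under acyclicity alone there are extra factors, whose exponents involve the multiplicities of components of the incidence scheme \cite[\S4.2]{Bot}. Without acyclicity, for instance when all the pencils share a base point, the resultant is zero. The extension to other source varieties in \cite{Bot2} also requires conditions on the base locus.

We prove a version of \eqref{eq:botbol} that holds for every $\phi$. Add to each $L_j$ a form $U_j$ with indeterminate coefficients $u$. The Koszul complex becomes acyclic, and its determinant in degree $\nu>\eta$ is $\Res(L+U)$. Give the variables $u$ positive weights $\omega$ that are linearly independent over $\QQ$, and let $R_\omega\in k[\X]$ be the coefficient of the monomial of least weight. Thus $R_\omega$ is $\Res(L)$ when this is nonzero, and is a partial derivative of the resultant otherwise. Theorem \ref{thm:main} states that
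\[
R_\omega=H^{\deg(\phi)}\cdot\prod_{v}H_v^{\,e_v\deg(\phi_v)} .
\]
Here $v$ runs over an explicit finite set of valuations centred on the base locus. The map $\phi_v$ is induced on the residue field of $v$ by a \emph{proper} subset of the coordinates of $\phi$, its implicit equation is $H_v$, and $e_v$ is the index of a lattice. It is enough to perturb the diagonal of Macaulay's square matrix, and then the computation amounts to a sum of principal minors (Corollary \ref{cor:minors}).

Next we remove the extra factors. Since each $H_v$ misses a pair $(x_j,y_j)$, one obtains $H^{\deg(\phi)}$ exactly by dividing out contents (Theorem \ref{thm:exact}). This needs no factorization, no generic choice and no increase of $\nu$. The division cannot be omitted: $R_\omega=H^{\deg(\phi)}$ holds for some $\omega$ if and only if Botbol's codimension hypothesis holds (Theorem \ref{thm:converse}). In the last section we apply the results to sparse discriminants, to maps into projective space and to other source varieties.

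Several parts of this approach have a history. Perturbing a vanishing resultant with one parameter is J.~Canny's generalized characteristic polynomial \cite{Can}, extended by J.~M.~Rojas \cite{Roj}. The factors that persist under all such perturbations were studied by G.~Pogudin \cite{Pog}, who gives necessary conditions in general and a full description in the planar case. The closest work on implicitization is that of D.~Manocha and Canny \cite{MC}, who perturb the equations of a surface in $3$-space and separate the extra factor without factorizing. For surfaces, contents of resultants are also used in \cite{PS}. Syzygy methods for maps to $\PP^{n+1}$ started from finite base loci with few local equations \cite{BJ,BCJ}, and F.~Chen and Y.~Wang \cite{CW} have recently treated arbitrary base points for $n=2$.

Lowest weight parts of resultants were factored by O.~Zariski \cite{Zar} for generic forms with an assigned multiple point (see \cite{BD}). For systems of monomials they were factored by B.~Sturmfels \cite{Stu}, in the form made precise in \cite{DJS}; see also \cite{KSZ} for Chow forms. Our Theorem \ref{thm:init} is modelled on Sturmfels' formula. It applies to arbitrary linear systems, with valuations in place of the cells of a mixed subdivision.

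The reason the extra factors can be recognized is the independence of the weights. Each equation in which the perturbation matters adds one to the rational rank of a valuation. By Abhyankar's inequality it takes one from the transcendence degree of the residue field, so the remaining coordinates of $\phi$ must already satisfy a relation. With a single parameter the conclusion is false (Example \ref{ex:point}).

\section{Preliminaries on commutative algebra}

Equalities between resultants, determinants and implicit equations are understood up to a factor in $k^*$.

\subsection{The Koszul complex and the Macaulay resultant}\label{sec:macaulay}

Let $U_j=\sum_{|m|=d_j}u_{j,m}t^m$, for $j=0,\dots,n$, be forms with indeterminate coefficients. We use the following classical facts \cite{Mac,Jou,GKZ}.

The resultant $\Res(U_0,\dots,U_n)\in k[u]$ is irreducible, and it vanishes exactly at the systems with a common zero in $\PP^n_{\bar k}$. The incidence variety $\{U_0=\dots=U_n=0\}$ maps birationally onto this hypersurface. The resultant is homogeneous of degree $\prod_{i\neq j}d_i$ in the coefficients of $U_j$, and $\Res(t_0^{d_0},\dots,t_n^{d_n})=1$. The Koszul complex of the $U_j$ is acyclic, and its strand of degree $\nu>\eta$ in $t$ has determinant $\Res(U_0,\dots,U_n)$.

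A monomial $t^\gamma$ of degree $\nu>\eta$ is divisible by some $t_j^{d_j}$. Call the least such $j$ its \emph{colour}. \emph{Macaulay's matrix} $M_\nu(U)$ is the square matrix, indexed by these monomials, whose column $t^\gamma$ of colour $j$ lists the coefficients of $t^\gamma t_j^{-d_j}U_j$. Its determinant is the resultant times a polynomial that does not involve the coefficients of $U_n$.

\begin{defn}
A \emph{weight} $\omega$ on a finite set of variables $u$ assigns to them positive real numbers that are linearly independent over $\QQ$. Let $R=\sum_aR_a(x)u^a$ be a nonzero polynomial. Its \emph{initial monomial} is the unique $u^a$ of least weight with $R_a\neq0$, and this $R_a$ is its \emph{initial coefficient}.
\end{defn}

\subsection{Resultants over a function field}

It is convenient to treat resultants and implicit equations as one notion. We include the degree of the incidence map as an exponent, as is done for sparse resultants in \cite{DS}.

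\begin{defn}\label{def:res}
Let $K/k$ be a finitely generated extension of transcendence degree $n\geq0$. Let $P_0,\dots,P_n$ be nonzero linear forms over $K$ in disjoint blocks of variables, and let $c$ be the set of all these variables. Put $F=\Frac\big(K[c]/(P_0,\dots,P_n)\big)$. If the kernel of $k[c]\to F$ is generated by one irreducible polynomial $Q$, set
\[
\Res_K(P_0,\dots,P_n)=Q^{[F:\kappa(Q)]},\qquad\text{where }\kappa(Q)=\Frac(k[c]/(Q)).
\]
Otherwise set $\Res_K(P_0,\dots,P_n)=1$.
\end{defn}

The exponent is finite, because $\trdeg_kF=|c|-1$. The result is unchanged if a $P_j$ is multiplied by an element of $K^*$, or if variables that occur in no $P_j$ are adjoined. We regard a form of degree $d$ in $t$ as an element of $k(\PP^n)$ by dividing it by $t_0^d$.

\begin{rem}\label{rem:two}
If $K=k(\PP^n)$ and $P_j=U_j$, we get the Macaulay resultant, by \S\ref{sec:macaulay}.

Suppose instead that $K$ is arbitrary and $P_j=f_jy_j-g_jx_j$. Let $\psi$ be the map to $(\PP^1)^{n+1}$ with coordinates $(f_j:g_j)$. Then $F=K(s_0,\dots,s_n)$, with $(x_j,y_j)=s_j(f_j,g_j)$ and the $s_j$ independent over $K$. So $\Res_K$ is the implicit equation of $\psi$ raised to the power $\deg(\psi)$ if $\psi$ is generically finite, and is $1$ otherwise. Degrees of maps include inseparable degrees.
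\end{rem}

\begin{lem}\label{lem:charpoly}
Let $z$ be one of the variables $c$, and let $c'$ be the others. Then $z$ occurs in $\Res_K(P)$ if and only if the $c'$ are algebraically independent over $k$ in $F$. In that case $F/k(c')$ is finite, and $\Res_K(P)$ is, up to a factor in $k(c')^*$, the characteristic polynomial of $z\in F$ over $k(c')$.
\end{lem}

\begin{proof}
If $z$ occurs, the generator of the kernel has no nonzero multiple in $k[c']$, so the $c'$ are independent. If they are independent, they form a transcendence basis of $F$. The kernel then has height one, and its generator is the minimal polynomial of $z$ up to a factor in $k(c')^*$.
\end{proof}

\subsection{Valuations}

All valuations are real valued and trivial on $k$. Proportional valuations are considered distinct, and the trivial valuation is allowed. We write $\Gamma_v$ for the value group, $\kappa(v)$ for the residue field, and a bar for residues. We need three facts. For the first two see \cite[Ch.~VI, \S10]{Bou}. The third follows from the generalized stability theorem \cite[Thm.~1.1]{Kuh}, and holds in every characteristic.

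\begin{itemize}
\item[(V1)] Let $w$ be a valuation of $F\supset K$, and $v=w|_K$. Let $\xi$ be a family of elements with $w\geq0$ whose residues are algebraically independent over $\kappa(v)$. Let $\zeta$ be a family of elements whose values are linearly independent over $\QQ$ modulo $\QQ\Gamma_v$. Then $\xi,\zeta$ are algebraically independent over $K$, and
\begin{equation}\label{eq:monomial}
w\Big(\sum b_{\mu\mu'}\,\xi^\mu\zeta^{\mu'}\Big)=\min\big(v(b_{\mu\mu'})+w(\zeta^{\mu'})\big)\qquad(b_{\mu\mu'}\in K).
\end{equation}
The field $K(\xi,\zeta)$ has value group $\Gamma_v\oplus\bigoplus_i\ZZ w(\zeta_i)$ and residue field $\kappa(v)(\bar\xi)$. Conversely, given $v$ and such values for indeterminates $\zeta$, formula \eqref{eq:monomial} defines a valuation of this kind on the rational function field $K(\xi,\zeta)$.

\item[(V2)] (Abhyankar's inequality.) If $K/k$ is finitely generated, then $\dim_\QQ\QQ\Gamma_v+\trdeg_k\kappa(v)\leq\trdeg_kK$. If equality holds, then $\Gamma_v$ and $\kappa(v)/k$ are finitely generated.

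\item[(V3)] Let $E=k'(u)$ be a rational function field, and let $w_0$ be the valuation that is trivial on $k'$ and is given on $u$ by a weight. For every finite extension $F/E$ one has
$[F:E]=\sum_w[\Gamma_w:\Gamma_{w_0}]\,[\kappa(w):k']$, where $w$ runs over the extensions of $w_0$ to $F$.
\end{itemize}

\section{The algebraic approach}\label{sec:alg}

In this section $K/k$ is any finitely generated extension of transcendence degree $n$. For $j=0,\dots,n$ we are given linear forms
\[
L_j=\sum_r x_{j,r}f_{j,r},\qquad U_j=\sum_m u_{j,m}h_{j,m},\qquad P_j=L_j+U_j .
\]
For each $j$ the $f_{j,r}\in K$ are not all zero, the $h_{j,m}$ lie in $K^*$, and the sum $U_j$ may be empty. Fix a weight $\omega=(\omega_{j,m})$ on the variables $u$, and put $\Lambda=\bigoplus\ZZ\omega_{j,m}$. Our aim is to factor the initial coefficient $R_\omega\in k[x]$ of $\Res_K(P_0,\dots,P_n)$.

\begin{defn}\label{def:adm}
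Let $v$ be a valuation of $K$. The \emph{$j$-th list} of $v$ consists of the number $\min_rv(f_{j,r})$, followed by the numbers $\omega_{j,m}+v(h_{j,m})$. Let $\alpha(v)$ be the set of $j$ for which the minimum of the $j$-th list is attained at least twice. We call $v$ \emph{admissible} if
\begin{enumerate}
\item for each $j\notin\alpha(v)$, the minimum of the $j$-th list is its first entry, and
\item $\trdeg_k\kappa(v)=n-|\alpha(v)|$.
\end{enumerate}
\end{defn}

A tie for the minimum of the $j$-th list shows that $\Gamma_v$ contains a number $\lambda_j$ of the form $\omega_{j,m}$ or $\omega_{j,m}-\omega_{j,m'}$, with $m\ne m'$. The $\lambda_j$ for different $j$ are linearly independent over $\QQ$. By (V2), every valuation therefore satisfies
\begin{equation}\label{eq:abh}
\trdeg_k\kappa(v)\leq n-|\alpha(v)| .
\end{equation}

Let $v$ be admissible. Then equality holds in (V2), and the $\lambda_j$ form a basis of $\QQ\Gamma_v$. In particular no minimum is attained three times, so each $\lambda_j$ is determined up to sign, and the index
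\[
e_v=\Big[\Gamma_v:\sum_{j\in\alpha(v)}\ZZ\lambda_j\Big]
\]
is finite. For $j\notin\alpha(v)$, divide $L_j$ by a coefficient of least value and take residues. This gives a nonzero linear form $\bar L_j$ over $\kappa(v)$. There are $\trdeg_k\kappa(v)+1$ of these forms, so we may set
\[
R_v=\Res_{\kappa(v)}\big(\bar L_j:\ j\notin\alpha(v)\big)\in k[x].
\]

Since the weights are positive, the trivial valuation is admissible. It has $\alpha=\emptyset$, $e_v=1$ and $R_v=\Res_K(L_0,\dots,L_n)$. It is the only admissible valuation with $\alpha=\emptyset$, because $\QQ\Gamma_v$ has dimension $|\alpha(v)|$.

Now fix an irreducible polynomial $Q\in k[x]$, and let $F=\Frac\big(K[x,u]/(P_0,\dots,P_n)\big)$. Denote by $\WW_Q$ the set of valuations $w$ of $F$ such that
\[
w(u_{j,m})=\omega_{j,m},\qquad w(x_{j,r})\geq0,\qquad\ker\big(k[x]\to\kappa(w)\big)=(Q).
\]

\begin{lem}\label{lem:order}
The set $\WW_Q$ is finite, and the exponent of $Q$ in $R_\omega$ is $\sum_{w\in\WW_Q}[\Gamma_w:\Lambda]\,[\kappa(w):\kappa(Q)]$.
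\end{lem}

\begin{proof}
Choose a variable $z$ that occurs in $Q$. Let $x'$ be the other variables $x$, and put $k'=k(x')$. If $\WW_Q$ is not empty, then $x',u$ are algebraically independent in $F$ by (V1). So if they are dependent, the sum is empty, and the exponent is $0$ by Lemma \ref{lem:charpoly}.

Assume that they are independent. By Lemma \ref{lem:charpoly}, $F$ is finite over $E=k'(u)$, and $\Res_K(P)$ is proportional to the characteristic polynomial $\chi\in E[Z]$ of $z$. Let $w_0$ be the valuation of $E$ defined by $\omega$ as in (V3). It has value group $\Lambda$ and residue field $k'$. The set $\WW_Q$ consists of those extensions $w$ of $w_0$ for which $w(z)\geq0$ and $\bar z$ is a root of $Q\in k'[Z]$. Hence it is finite.

Let $E^h$ be the henselization of $E$. The \emph{reduction} of a nonzero polynomial over $E^h$ is obtained by dividing it by a coefficient of least value and taking residues. It is defined up to $k'^*$, and it is multiplicative by Gauss's lemma. The reduction of $\chi$ is $R_\omega$.

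We have $F\otimes_EE^h=\prod_wF_w$, where $F_w$ is the henselization of $F$ at the extension $w$. Each degree $[F_w:E^h]$ is at least $[\Gamma_w:\Lambda][\kappa(w):k']$, so by (V3) it equals this number. Write $\chi=\prod_w\chi_w$, with $\chi_w$ the characteristic polynomial of $z$ in $F_w$. It is a power of an irreducible polynomial over $E^h$, and all its roots have value $w(z)$.

If $w(z)<0$, the reduction of $\chi_w$ is constant. If $w(z)\geq0$, it has degree $[F_w:E^h]$, and by Hensel's lemma it is a power of the minimal polynomial of $\bar z$ over $k'$. The exponent is then $[\Gamma_w:\Lambda][\kappa(w):k'(\bar z)]$. Adding these exponents over $\WW_Q$ gives the formula.
\end{proof}

\begin{lem}\label{lem:bijection}
Restriction to $K$ is a bijection from $\WW_Q$ onto the set of admissible valuations $v$ such that $Q$ divides $R_v$. If $v=w|_K$, then $[\Gamma_w:\Lambda]=e_v$ and $R_v=Q^{[\kappa(w):\kappa(Q)]}$.
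\end{lem}

\begin{proof}
Let $w\in\WW_Q$, $v=w|_K$ and $\alpha=\alpha(v)$. In $F$ we have $L_j+\sum_mu_{j,m}h_{j,m}=0$ and $w(L_j)\geq\min_rv(f_{j,r})$. So no single term $u_{j,m}h_{j,m}$ can account for the minimum of the $j$-th list by itself. This is condition (i) of Definition \ref{def:adm}.

Choose one \emph{pivot} variable in each block, in a way that depends only on $v$. For $j\in\alpha$, take a variable $u_{j,m}$ whose entry attains the minimum of the list. For $j\notin\alpha$, take a variable $x_{j,r}$ with $v(f_{j,r})$ minimal. Let $\xi$ be the remaining variables $x$, and $\zeta$ the remaining variables $u$. Solving each equation $P_j=0$ for its pivot shows that $F$ is the rational function field $K(\xi,\zeta)$.

For $j\notin\alpha$, divide $P_j=0$ by the coefficient of the pivot and take residues. The terms of $U_j$ disappear, and we get
\begin{equation}\label{eq:residual}
\bar L_j(\bar x)=0\qquad(j\notin\alpha).
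\end{equation}
Hence all the residues $\bar x$ lie in $\kappa(v)(\bar\xi)$. Let $N$ be the number of variables $x$. The field $k(\bar x)=\kappa(Q)$ has transcendence degree $N-1$, and $|\xi|=N-(n+1-|\alpha|)$. By \eqref{eq:abh},
\[
N-1\ \leq\ \trdeg_k\kappa(v)+\trdeg_{\kappa(v)}\kappa(v)(\bar\xi)\ \leq\ (n-|\alpha|)+|\xi|\ =\ N-1 .
\]
Equality holds throughout. So $v$ is admissible, and the $\bar\xi$ are algebraically independent over $\kappa(v)$.

The $\lambda_j$, $j\in\alpha$, together with the weights of $\zeta$, form a basis of $\Lambda$. Since the $\lambda_j$ span $\QQ\Gamma_v$, the weights of $\zeta$ are independent modulo $\QQ\Gamma_v$. By (V1), $w$ is given by \eqref{eq:monomial}, so it is determined by $v$. Moreover $[\Gamma_w:\Lambda]=e_v$, and by \eqref{eq:residual}
\begin{equation}\label{eq:kappa}
\kappa(w)=\kappa(v)(\bar\xi)=\Frac\big(\kappa(v)[x]/(\bar L_j:\ j\notin\alpha)\big).
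\end{equation}
This is the field that defines $R_v$, with the unused blocks $j\in\alpha$ adjoined. Therefore $R_v=Q^{[\kappa(w):\kappa(Q)]}$.

Conversely, let $v$ be admissible with $Q\mid R_v$. Choose pivots as above, and define $w$ on $F=K(\xi,\zeta)$ by \eqref{eq:monomial}, giving each $\zeta_i$ its weight. For $j\notin\alpha$, solving $P_j=0$ for the pivot shows that the pivot has value $\geq0$ and that \eqref{eq:residual} holds. For $j\in\alpha$ with pivot $u_{j,m}$, we have
\[
u_{j,m}h_{j,m}=-L_j-\sum_{m'\neq m}u_{j,m'}h_{j,m'} .
\]
The right side is a linear form in $\xi,\zeta$. Its value is the least of the other entries of the $j$-th list, which equals $\omega_{j,m}+v(h_{j,m})$ because of the tie. So $w(u_{j,m})=\omega_{j,m}$. Finally \eqref{eq:kappa} holds again, so the kernel of $k[x]\to\kappa(w)$ is $(Q)$. Thus $w\in\WW_Q$.
\end{proof}

\begin{thm}\label{thm:init}
Only finitely many admissible valuations have $R_v\neq1$, and
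\[
R_\omega=\Res_K(L_0,\dots,L_n)\cdot\prod_{\substack{v\ \mathrm{admissible}\\ v\ \mathrm{nontrivial}}}R_v^{\,e_v}.
\]
In the product $\alpha(v)\neq\emptyset$, and $R_v$ involves no variable of the blocks $j\in\alpha(v)$.
\end{thm}

\begin{proof}
By Lemmas \ref{lem:order} and \ref{lem:bijection}, each irreducible $Q$ divides finitely many $R_v$, and its exponent in $R_\omega$ is the sum of its exponents in the $R_v^{e_v}$. Only finitely many $Q$ divide $R_\omega$. The trivial valuation gives the first factor.
\end{proof}

\section{The geometric approach}

We return to the map $\phi$ and the forms $L_j=f_jy_j-g_jx_j$ of the introduction, with $K=k(\PP^n)$ and $U_j=\sum_{|m|=d_j}u_{j,m}t^m$. Write $\phi_j=(f_j:g_j)$ and $X_\alpha=V(I^\alpha)\subset\PP^n$. Let $\Omega$ be the complement of the base locus $\bigcup_jX_{\{j\}}$. We say that a polynomial \emph{misses the $j$-th pair} if neither $x_j$ nor $y_j$ occurs in it, and that it \emph{involves} this pair otherwise. Note that $H$ involves the $j$-th pair if and only if $(\phi_i)_{i\neq j}:\Omega\to(\PP^1)^n$ is dominant.

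\subsection{The implicit equation as an initial coefficient}

Let $v$ be a valuation of $K$, and choose $i$ with $v(t_l/t_i)\geq0$ for all $l$. For a form $b$ of degree $d$ put $v(b)=v(b/t_i^d)$. This number is nonnegative, and it is positive exactly when $b$ vanishes on the centre of $v$ in $\PP^n$. Up to an additive constant, the $j$-th list of $v$ is
\begin{equation}\label{eq:list}
\min\big(v(f_j),v(g_j)\big),\qquad\omega_{j,m}+v(t^m)\quad(|m|=d_j).
\end{equation}

Let $v$ be admissible. The residues of the $\phi_j$, $j\notin\alpha(v)$, define a rational map $\phi_v$ from a variety with function field $\kappa(v)$, of dimension $n-|\alpha(v)|$, to $(\PP^1)^{n+1-|\alpha(v)|}$. Denote by $\VV_\omega$ the set of nontrivial admissible $v$ for which $\phi_v$ is generically finite. For such $v$, let $H_v$ be the irreducible equation of the closed image of $\phi_v$.

\begin{thm}\label{thm:main}
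Let $\phi:\PP^n\dto(\PP^1)^{n+1}$ be any generically finite rational map over any field. Let $\omega$ be any weight and let $\nu>\eta$. Then $\Kos(L+U)$ is acyclic, and $\det(\Kos(L+U)_\nu)=\Res(L_0+U_0,\dots,L_n+U_n)$. The set $\VV_\omega$ is finite, and the initial coefficient of this determinant is
\[
R_\omega=H^{\deg(\phi)}\cdot\prod_{v\in\VV_\omega}H_v^{\,e_v\deg(\phi_v)} .
\]
For each $v\in\VV_\omega$, the set $\alpha(v)$ is nonempty, the centre of $v$ lies in $X_{\alpha(v)}$, and $H_v$ misses the $j$-th pair for all $j\in\alpha(v)$.
\end{thm}

\begin{proof}
Adding to each $u_{j,m}$ the coefficient of $t^m$ in $L_j$ is an automorphism of $k[\X,u]$ that takes $U_j$ to $L_j+U_j$. So the first assertions follow from \S\ref{sec:macaulay}, and the determinant is $\Res_K(L+U)$ by Remark \ref{rem:two}. The formula is then Theorem \ref{thm:init}, with each factor rewritten by Remark \ref{rem:two}. If $j\in\alpha(v)$, some entry $\omega_{j,m}+v(t^m)$ attains the minimum of \eqref{eq:list}. Hence
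\begin{equation}\label{eq:centre}
\min\big(v(f_j),v(g_j)\big)\geq\min_m\omega_{j,m}>0,
\end{equation}
and $f_j,g_j$ vanish on the centre of $v$.
\end{proof}

If $\Res(L_0,\dots,L_n)\neq0$, it equals $R_\omega$ for every $\omega$. The theorem then computes the exponents of all the extra factors considered in \cite[\S4.2]{Bot}.

In practice $n+1$ parameters are enough. For $a\in\ZZ_{\geq0}^{n+1}$, let $\sigma_a\in k[\X]$ be the sum of all principal minors of $M_\nu(L)$ obtained by deleting exactly $a_j$ indices of colour $j$, for each $j$. The empty minor is $1$.

\begin{cor}\label{cor:minors}
Let $\nu>\eta$, and let $a$ be lexicographically least with $\sigma_a\neq0$. Then $\sigma_a=H^{\deg(\phi)}G$, where every irreducible factor of the polynomial $G$ misses some pair.
\end{cor}

\begin{proof}
Write $\varepsilon_j$ for the coefficient of $t_j^{d_j}$ in $U_j$. Replacing each $L_j$ by $L_j+\varepsilon_jt_j^{d_j}$ adds $\varepsilon_j$ to the diagonal entries of colour $j$ of $M_\nu(L)$. Therefore
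\[
\sum_a\sigma_a\varepsilon^a=\Res(L_0+\varepsilon_0t_0^{d_0},\dots,L_n+\varepsilon_nt_n^{d_n})\cdot\Delta ,
\]
where $\Delta$ misses the $n$-th pair. The left side is nonzero, and lexicographically least terms multiply. So it suffices to see that the least coefficient of this resultant is some $R_\omega$. Choose weights for the $\varepsilon_j$ that select its lexicographically least monomial. Then give every other $u_{j,m}$ a weight larger than the weight of that monomial.
\end{proof}

\subsection{Removal of the extra factors}

For a nonzero polynomial $R$, let $\pp_j(R)$ be the quotient of $R$ by the greatest common divisor of its coefficients as a polynomial in $x_j,y_j$. This deletes exactly the irreducible factors that miss the $j$-th pair. Put $\pp=\pp_0\circ\dots\circ\pp_n$.

The operation $\pp$ also deletes $H$ when $H$ misses a pair. To cover that case we use the classical device of a form with indeterminate coefficients. Fix $j$, and let $V=\sum_{|m|=d_j}z_mt^m$, with new variables $z$. Let $S_j$ be the initial coefficient, with respect to the $u_{i,m}$ with $i\neq j$, of
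\[
\Res(L_0+U_0,\dots,V,\dots,L_n+U_n)\qquad(V\text{ in position }j).
\]
Let $\Phi_j$ be the result of applying to $S_j$ all the $\pp_i$ with $i\neq j$.

\begin{thm}\label{thm:exact}
Let $\phi$ be any generically finite map as above, and $\omega$ any weight.
\begin{enumerate}
\item $\pp(R_\omega)$ equals $H^{\deg(\phi)}$ if $H$ involves every pair, and $1$ otherwise. The same holds for $\pp(\sigma_a)$, with $\sigma_a$ as in Corollary \ref{cor:minors}.
\item $\pp_j\big(\Phi_j|_{V=L_j}\big)$ equals $H^{\deg(\phi)}$ if $H$ involves the $j$-th pair, and $1$ otherwise. In particular it equals $H^{\deg(\phi)}$ for at least one $j$.
\item Suppose that $(f_j,g_j)\subset(f_i,g_i)$ for all $i$, and that the weights of block $j$ are smaller than all the others. Then $R_\omega/H^{\deg(\phi)}$ misses the $j$-th pair.
\end{enumerate}
\end{thm}

The inclusion in (iii) can be arranged for any $\phi$, at the cost of raising $d_j$: multiply $f_j$ and $g_j$ by the product of one nonzero member of each other pencil. Parts (i) and (ii) use the original degrees.

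\begin{proof}
Part (i) follows from Theorem \ref{thm:main} and Corollary \ref{cor:minors}.

(ii) Apply Theorem \ref{thm:init} with $V$ as the $j$-th form and no perturbation in that block. The $j$-th list has one entry, so $j\notin\alpha(v)$ for every $v$. Hence $S_j$ is the product of $\Psi=\Res_K(L_0,\dots,V,\dots,L_n)$ and of factors that each miss some pair $i\neq j$.

If $H$ misses the $j$-th pair, then $H$ lies in the kernel that defines $\Psi$. So $\Psi$ and $\Phi_j$ do not involve $z$, and the result is $1$.

Suppose that $H$ involves the $j$-th pair. Then $F_j=\Frac\big(K[x_i,y_i:i\neq j]/(L_i:i\neq j)\big)$ is a finite extension of $k_j=k(x_i,y_i:i\neq j)$. By Lemma \ref{lem:charpoly} and Gauss's lemma, we have, up to factors in $k_j^*$,
\[
\Psi=N_{F_j/k_j}(V),\qquad H^{\deg(\phi)}=\Res_K(L_0,\dots,L_n)=N_{F_j/k_j}(L_j),
\]
where the norm is extended to polynomials. In particular $\Psi\neq1$. For $l\neq j$, the generic fibre of $(\phi_i)_{i\neq j,l}$ on $\Omega$ is a curve, and a generic hypersurface $V=0$ meets it. So the kernel that defines $\Psi$ contains no nonzero polynomial missing the $l$-th pair. Since $\Psi$ is a power of an irreducible polynomial, this gives $\Phi_j=\Psi$. The norm commutes with the substitution $V=L_j$. Thus $\Phi_j|_{V=L_j}$ is $H^{\deg(\phi)}$ times an element of $k_j^*$, which $\pp_j$ removes.

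(iii) Let $v\in\VV_\omega$, and suppose that $j\notin\alpha(v)$. Take $i\in\alpha(v)$ and a monomial $t^m$ of degree $d_j$ with $v(t^m)=0$. By \eqref{eq:centre},
\[
\min\big(v(f_j),v(g_j)\big)\geq\min\big(v(f_i),v(g_i)\big)\geq\min_{m'}\omega_{i,m'}>\omega_{j,m}+v(t^m).
\]
This contradicts admissibility. So $j\in\alpha(v)$, and $H_v$ misses the $j$-th pair.
\end{proof}

\subsection{When there is no extra factor}

We now show that the hypotheses of \cite{Bot} are necessary for its conclusions. The first step is elementary.

\begin{prop}\label{prop:nonzero}
The following are equivalent: {\rm(i)} $\Kos(L)$ is acyclic; {\rm(ii)} $\codim_AI^\alpha\geq|\alpha|$ for all $\alpha$; {\rm(iii)} $\Res(L_0,\dots,L_n)\neq0$.
\end{prop}

\begin{proof}
Stratify $\operatorname{Spec}A$ according to the set $\alpha$ of indices $j$ with $f_j=g_j=0$. Over the stratum of $\alpha$, the $L_j$ impose exactly $n+1-|\alpha|$ independent linear conditions on $\X$. So $(L_0,\dots,L_n)$ has codimension $n+1$ if and only if each stratum has codimension at least $|\alpha|$. As $V(I^\alpha)$ is the union of the strata of the sets containing $\alpha$, this proves (i)$\Leftrightarrow$(ii).

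Under (ii), the same count shows that the zero set of the $L_j$ in $\PP^n\times(\PP^1)^{n+1}$ has dimension $n$. It does not dominate $(\PP^1)^{n+1}$, which gives (iii). If (ii) fails for $\alpha$, then $\dim X_\alpha\geq n+1-|\alpha|$. The $n+1-|\alpha|$ forms $L_j$ with $j\notin\alpha$ then have a common zero on $X_\alpha$ for all values of $\X$, and (iii) fails.
\end{proof}

One might hope that, when the resultant vanishes, a good choice of $\omega$ gives $H^{\deg(\phi)}$ with no division. This never happens.

\begin{thm}\label{thm:converse}
The following are equivalent:
\begin{enumerate}
\item $\codim_AI^\alpha>|\alpha|$ for every nonempty proper subset $\alpha$ of $\{0,\dots,n\}$;
\item $\Res(L_0,\dots,L_n)=H^{\deg(\phi)}$;
\item $R_\omega=H^{\deg(\phi)}$ for some weight $\omega$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\delta_j$ be the degree of $H^{\deg(\phi)}$ in $(x_j,y_j)$. Let $Y_j\subset\PP^n$ be the scheme defined over $k(x_i,y_i:i\neq j)$ by the $L_i$ with $i\neq j$. Then $Y_j\cap\Omega$ is, up to field extension, the generic fibre of $(\phi_i)_{i\neq j}$. It is finite of degree $\delta_j$.

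(i)$\Rightarrow$(ii). This is Botbol's theorem; here is a short proof. By (i), the stratum of a nonempty $\alpha$ in $\PP^n$ is empty or has dimension less than $n-|\alpha|$. The zeros of the $L_i$, $i\neq j$, lying over it form a set of dimension less than $n$ in $\PP^n\times(\PP^1)^n$. Hence $Y_j\subset\Omega$, and $\delta_j=\prod_{i\neq j}d_i$ by B\'ezout's theorem. This is the total degree of $\Res(L+U)$ in $x_j,y_j$ and the $u_{j,m}$. Since $H^{\deg(\phi)}$ divides $R_\omega$, the initial monomial is $1$ and $R_\omega=H^{\deg(\phi)}$.

(ii)$\Rightarrow$(i). The resultant is nonzero, so $Y_j$ is finite. Its degree is $\prod_{i\neq j}d_i=\delta_j$, so $Y_j\subset\Omega$. Suppose that $\dim X_\alpha\geq n-|\alpha|$ for a nonempty proper $\alpha$, and take $j\notin\alpha$. The $n-|\alpha|$ forms $L_i$ with $i\notin\alpha\cup\{j\}$ have a common zero on $X_\alpha$. This is a point of $Y_j$ outside $\Omega$, a contradiction.

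(ii)$\Rightarrow$(iii) is clear.

(iii)$\Rightarrow$(ii). Let $u^a$ be the initial monomial. Fix $j$ such that $H$ involves the $j$-th pair, and let $l\neq j$ be arbitrary. It suffices to show that $u^a$ contains no variable of the blocks $j$ and $l$, for then $u^a=1$. We do this by degenerating a curve, in the manner of \cite{KSZ}.

Replace $\omega$ by positive integers for which $u^a$ is still the only monomial of least weight. Let $P_i^s$ be $L_i+U_i$ with each $u_{i,m}$ multiplied by $s^{\omega_{i,m}}$. Let $k'$ be an algebraic closure of the field generated over $k$ by all the variables of the blocks $i\neq j,l$. The $n-1$ forms $P_i^s$ with $i\neq j,l$ have algebraically independent coefficients over $k$. So they define a geometrically integral curve $C\subset\PP^n$ over $k'((s))$. Embed $C$ in a product $\PP\times\PP'$ of projective spaces by the coordinates
\begin{equation}\label{eq:embed}
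\big(f_j:-g_j:(s^{\omega_{j,m}}t^m)_m\big),\qquad\big(f_l:-g_l:(s^{\omega_{l,m}}t^m)_m\big).
\end{equation}
The generic linear forms on $\PP$ and $\PP'$ pull back to $P_j^s$ and $P_l^s$. Let $\Sigma\cong\PP^1\times\PP^1$ be the locus where all but the first two coordinates of each factor vanish.

For an effective $1$-cycle $D$ on $\PP\times\PP'$, consider the incidence cycle of triples formed by a point of $D$ and two hyperplanes, one in each factor, through it. Let $\Ch(D)$ be the equation of its push-forward to the space of pairs of hyperplanes. This form is multiplicative in $D$, and it commutes with specialization \cite[\S20.3]{Ful}. If $D$ is an integral curve, it is a positive power of an irreducible form. By the Poisson formula, $\Ch(C)$ is proportional to $\Res(P_0^s,\dots,P_n^s)$; see \cite[Prop.~1.40]{DKS}. Now let $D$ be the cycle of the special fibre of the closure of $C$ over $k'[[s]]$. Then, up to $k'^*$,
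\[
\Ch(D)=u^aH^{\deg(\phi)} .
\]
The support of $D$ is connected, by Zariski's connectedness theorem.

Over $\Omega$, the equations of $C$ specialize to those of the geometric generic fibre $C_0$ of $(\phi_i)_{i\neq j,l}$, which is a curve. So the family is flat there, and \eqref{eq:embed} is a morphism on it. Hence $D\geq D_0$, where $D_0$ is the push-forward of $C_0$ by $(\phi_j,\phi_l)$. This $D_0$ is the divisor of $H^{\deg(\phi)}$ on $\Sigma$. It is nonzero, and $\Ch(D_0)=H^{\deg(\phi)}$.

It follows that, for each component $D'$ of $D-D_0$, the form $\Ch(D')$ is a power of one variable $u$, say of $u_{j,m}$. So every hyperplane of $\PP$ that meets the projection of $D'$ has $u_{j,m}=0$. That projection is therefore the coordinate point corresponding to $u_{j,m}$, and $D'$ is disjoint from $\Sigma$. By connectedness $D=D_0$. Thus $u^a$ contains no variable of the blocks $j$ and $l$.
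\end{proof}

\section{Examples}

\begin{exmp}\label{ex:point}
Take $n=2$ and $\phi=(t_1:t_2)\times(t_0t_1:t_2^2)\times(t_0t_2:t_1^2)$. This map is birational onto its image, and $H=x_0^3y_1x_2-y_0^3x_1y_2$. All three pencils vanish at $p=(1:0:0)$, so $\Res(L)=0$ and the results of \cite{Bot} do not apply.

Let $c_j=U_j(p)$ be the coefficient of $t_0^{d_j}$ in $U_j$. Then $\Res(L+U)$ lies in the ideal $(c_0,c_1,c_2)$. Restricting to the line $L_0=0$ reduces the computation to two binary quadrics, and gives
\[
\Res(L_0,\,L_1+c_1t_0^2,\,L_2+c_2t_0^2)=(c_1y_0y_2-c_2x_0y_1)\,H+(c_2x_1y_0^2-c_1x_2x_0^2)^2 .
\]
The linear part of $\Res(L+U)$ must vanish on the perturbations obtained by translating $p$. This determines its remaining coefficient, and the linear part is
\[
(-c_0\,y_1y_2+c_1\,y_0y_2-c_2\,x_0y_1)\,H .
\]
So $R_\omega$ is $y_1y_2H$, $y_0y_2H$ or $x_0y_1H$, according to which $c_j$ has the least weight. In each case $\pp(R_\omega)=H$.

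Suppose that the weight $\lambda$ of $c_1$ is much smaller than all the others. Then $\VV_\omega$ consists of the two monomial valuations that give $(t_1/t_0,t_2/t_0)$ the values $(\lambda,\lambda)$ and $(\lambda,2\lambda)$. Both have $\alpha=\{1\}$ and $e_v=\deg(\phi_v)=1$. They contribute $y_2$ and $y_0$ respectively.

By contrast, perturb with one parameter, to $L_j+\varepsilon G_j$ with $G_j(p)=1$. The lowest coefficient is then $(-y_1y_2+y_0y_2-x_0y_1)H$. Its extra factor is irreducible and involves all three pairs. So the independence of the weights cannot be dropped from Theorem \ref{thm:main}.
\end{exmp}

\begin{exmp}
The first example of \cite[\S5]{Bot} is $\phi=(t_0:t_1)\times(t_0^2:t_1^2)\times(t_1^2:t_2^2)$. Here $H=y_1x_0^2-x_1y_0^2$, $\deg(\phi)=2$ and $\Res(L)=x_2^2H^2$. Let $p=(0:0:1)$, and suppose that one weight $\lambda$ is much smaller than all the others.

If $\lambda$ is the weight of $U_0(p)$, then $v=\lambda\operatorname{ord}_p$ has $\alpha=\{0\}$, $e_v=1$ and $\deg(\phi_v)=2$. If $\lambda$ is the weight of $U_1(p)$, then $v=\frac\lambda2\operatorname{ord}_p$ has $\alpha=\{1\}$, $e_v=2$ and $\deg(\phi_v)=1$. In both cases $H_v=x_2$, with exponent $2$.

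In this example $H$ misses the last pair, so part (ii) of Theorem \ref{thm:exact} is the one to use. We have $\Phi_0=\Res(V,L_1,L_2)$, and $\pp_0(\Phi_0|_{V=L_0})=\pp_0(x_2^2H^2)=H^2$.
\end{exmp}

\section{Applications to sparse discriminants and Chow forms}

Let $k$ have characteristic $0$. Let $B=(b_{rj})$ be an integer matrix with $n+1$ linearly independent columns, each of sum zero, and with no zero row. Put $\ell_r=\sum_jb_{rj}t_j$, and consider the Horn--Kapranov map $\phi$ with coordinates
\[
\phi_j=\frac{f_j}{g_j}=\prod_r\ell_r^{\,b_{rj}} .
\]
Assume that its closed image is a hypersurface, with affine equation $\Delta_B(z_0,\dots,z_n)$. When $B$ is a Gale dual of a set of exponents, $\Delta_B$ is the dehomogenized sparse discriminant of that set \cite{Kap,CD}.

In \cite[\S6]{Bot} the hypotheses on the base locus are reached, in one example, by column operations on $B$ for which no algorithm is given. Such operations are now unnecessary.

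\begin{cor}
For every such $B$, the polynomial $\Delta_B$ is obtained from $\pp(\sigma_a)$ by setting $(x_j,y_j)=(z_j,1)$. Here $\sigma_a$ is the sum of principal minors of $M_{\eta+1}(L)$ given by Corollary \ref{cor:minors}.
\end{cor}

\begin{proof}
We recall Kapranov's argument \cite{Kap}. We have $\sum_jt_j\,d\log\phi_j=\sum_rd\ell_r=0$. The forms $d\log\phi_j$ span a space of dimension $n$, so this is their only linear relation up to a scalar. Differentiating $\Delta_B(\phi)=0$ then shows that
\[
(z_0\partial_0\Delta_B:\dots:z_n\partial_n\Delta_B)\circ\phi=(t_0:\dots:t_n).
\]
Hence $\deg(\phi)=1$, and $\Delta_B$ involves every variable. Apply Theorem \ref{thm:exact}(i).
\end{proof}

Theorem \ref{thm:init} allows linear systems of any dimension, so it also covers maps to projective space.

\begin{cor}
Over any field, let $\psi=(F_0:\dots:F_N):\PP^n\dto\PP^N$ be generically finite onto its image $Y$, with arbitrary base locus. Put $L_j=\sum_rx_{j,r}F_r$ for $j=0,\dots,n$. Choose $\omega$ so that the weights of block $0$ are smaller than all the others. Then the initial coefficient of $\Res(L+U)$ is the $\deg(\psi)$-th power of the Chow form of $Y$, times a polynomial in which no $x_{0,r}$ occurs.
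\end{cor}

\begin{proof}
The kernel in Definition \ref{def:res} is generated by the Chow form of $Y$, and the incidence variety of $Y$ maps birationally onto its zero set. So $\Res_K(L_0,\dots,L_n)$ is the stated power. The proof of Theorem \ref{thm:exact}(iii) shows that $0\in\alpha(v)$ for every nontrivial admissible $v$. Now apply Theorem \ref{thm:init}.
\end{proof}

\begin{rem}
Section \ref{sec:alg} does not use that $K$ is a rational function field. Let $T\subset\PP^M$ be an integral variety of dimension $n$ that lies in no coordinate hyperplane, and let $K=k(T)$. Then $\Res_K(U_0,\dots,U_n)$ is the resultant of $T$ in degrees $d_0,\dots,d_n$. The factorization of the initial coefficient in Theorem \ref{thm:main} holds, with the same proof, for this resultant and any generically finite map $T\dto(\PP^1)^{n+1}$. This is the setting of \cite{Bot2}, with neither the Cohen--Macaulay hypothesis nor a condition on the base locus.
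\end{rem}

\end{document}
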